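\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Operator Norm Tomography under Single-Qubit Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

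\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, how many copies of an $n$-qubit state are needed to learn it within a small error $\eps$ in operator norm when the qubits are measured one at a time. The answer is $\varphi^{2n}/\eps^2$ for arbitrary bases, where $\varphi$ is the golden ratio, and $(21/8)^n/\eps^2$ for Pauli bases. Both rates improve exponentially on the bound $n3^n/\eps^2$ for least squares, and both lower bounds hold for adaptive protocols.
\end{abstract}

\section{Introduction}

A state of $n$ qubits is a positive semidefinite matrix $\rho$ of size $d=2^n$ and trace one. Quantum state tomography is the task of estimating $\rho$ by measuring $N$ copies of it. If each copy can be measured as a whole, then $O(d/\eps^2)$ copies give error $\eps$ in operator norm \cite{GKKT}. Most experiments measure the qubits separately, and the price of this restriction is exponential in $n$.

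The exponent was recently found for the trace norm \cite{ADLY1,ADLY2,Yu} and for pure states \cite{GGHSS}. The operator norm controls all eigenvalues and all fidelities with pure states at once, and it is the usual route to guarantees for states of low rank. For this norm the known bounds leave a gap between $(5/2)^n$ and $3^n$.

The problem is a relative of covariance estimation with \emph{missing observations}. A qubit has three Pauli coordinates, and a measurement reveals a noisy version of only one of them. For covariance matrices, Abdalla \cite{Abdalla} obtained the optimal operator norm rate by splitting the matrix into two parts whose variances have different scales, estimating each through truncated quadratic forms, and controlling all directions with the variational principle. We bring this approach to tomography and obtain an estimator with the following features.
\begin{itemize}
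\item \textbf{Exact Exponent:} Its rate is optimal, both for general single-qubit measurements and for Pauli measurements. The two exponents differ, and neither is an endpoint of the known range.
\item \textbf{No Logarithmic Loss:} The upper and lower bounds agree up to an absolute constant. There is no factor $\log d$.
\item \textbf{Standard Data:} In the Pauli case it uses uniformly random bases. The gain comes entirely from the processing of the outcomes.
\end{itemize}

In a \emph{single-qubit protocol} the copies are used one after another, and every qubit is measured in an orthonormal basis of $\CC^2$. The order of the qubits and the bases may depend on external randomness and on all earlier outcomes, including those from the current copy. A \emph{Pauli protocol} uses only eigenbases of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. A protocol is \emph{nonadaptive} if all bases are drawn before any measurement. The \emph{standard protocol} draws Pauli bases independently and uniformly. Let $\varphi=(1+\sqrt5)/2$ and
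\[
\kappa=\begin{cases}
\varphi^2=2.618\ldots&\text{for single-qubit protocols (the \emph{general case})},\\
21/8=2.625&\text{for Pauli protocols (the \emph{Pauli case})}.
\end{cases}
\]

\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds in each of the two cases.
\begin{enumerate}
\item[(i)] If $N\ge(21/8)^n$, there are a protocol and an estimator $\widehat\rho$ such that, for every state $\rho$, with probability at least $1-e^{-3n}$,
\[
\|\widehat\rho-\rho\|\le C\sqrt{\frac{\kappa^n}{N}}.
\]
In the Pauli case the protocol is the standard one.
\item[(ii)] If $N\ge21^n$, then for every protocol and every estimator there is a state $\rho$ such that, with probability at least $2/5$,
\[
\|\widehat\rho-\rho\|\ge c\sqrt{\frac{\kappa^n}{N}}.
\]
\end{enumerate}
\end{theorem}

Hence the number of copies needed for error $\eps$ with probability $2/3$ is $\Theta(\kappa^n/\eps^2)$ for all $\eps<c3^{-n}$. In the Pauli case the upper bound holds for all $\eps\in(0,1)$.

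Our second result concerns the trace norm. Let $N_r(\eps)$ be the least number of copies with which a nonadaptive Pauli protocol achieves $\|\widehat\rho-\rho\|_1\le\eps$, with probability at least $2/3$, for every state of rank at most $r$.

\begin{theorem}\label{thm:rank}
For $1\le r\le d$ and $\eps\in(0,1)$,
\[
N_r(\eps)\le C\,\frac{r^2(5/2)^n}{\eps^2}\,\min\Big\{(21/20)^n,\ n(d/r)^{1/11}\Big\}.
\]
If $r\ge2$ and $\eps$ is small enough in terms of $n$, then $N_r(\eps)\ge c\,r^2(5/2)^n/(n\eps^2)$.
\end{theorem}

\paragraph{Literature Review:}
The best operator norm bound that we know of is $O(n3^n/\eps^2)$, proved for least squares by Gu\c{t}\u{a}, Kahn, Kueng and Tropp \cite{GKKT}. It gives $N_r(\eps)\lesssim nr^23^n/\eps^2$. The Frobenius norm bound $O(5^n/\eps^2)$ gives $N_r(\eps)\lesssim r5^n/\eps^2$, and in particular the rate $10^n/\eps^2$ at full rank \cite{Yu,ADLY1}. Theorem \ref{thm:rank} improves on the first of these bounds for every $r$, and on the second for $r\le d/n^{1.1}$.

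Acharya, Dharmavarapu, Liu and Yu \cite{ADLY2} proved the trace norm lower bound $\Omega(10^n/(\sqrt n\,\eps^2))$ for single-qubit measurements and small $\eps$. Since $\|\cdot\|_1\le d\|\cdot\|$, it implies $\Omega((5/2)^n/(\sqrt n\,\eps^2))$ for the operator norm. Their hard states lie near the maximally mixed state. Ours lie near a product of biased qubits, which is exponentially harder for this norm.

For pure states, Grewal, Gupta, He, Sen and Singhal \cite{GGHSS} showed that $2^n\mathrm{poly}(n,\log(1/\eps))/\eps^2$ nonadaptive Pauli measurements suffice. The lower bound of Theorem \ref{thm:rank} has base $5/2$ already at rank two.

Some questions remain open. Our lower bounds require small $\eps$, and we do not claim optimality for constant $\eps$. Theorem \ref{thm:rank} determines $N_r$ only up to a factor $O(n\,1.05^n)$. We also make no claim about running time, and our absolute constants are large.

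\paragraph{Proposed Estimator:}
Write the state of one qubit as $(I+m\cdot\sigma)/2$, where $m\in\R^3$, $|m|\le1$, is its Bloch vector. Fix a \emph{guess} $a\in\R^3$ with $|a|\le\alpha_*$. To it we attach an orthonormal frame $e_1,e_2,e_3$ of $\R^3$ and probabilities $\pi_1,\pi_2,\pi_3$.
\begin{itemize}
\item In the Pauli case, $\alpha_*=1/2$, the frame is the canonical one and $\pi_b=1/3$.
\item In the general case, $\alpha_*=1/\sqrt5$, the frame satisfies $a=|a|e_3$, and $\pi=(1,1,\gamma)/(2+\gamma)$ with $\gamma=\sqrt{1-|a|^2}$.
\end{itemize}
Draw $b$ from $\pi$ and measure $e_b\cdot\sigma$. The outcome $s\in\{\pm1\}$ has mean $m_b=m\cdot e_b$. With $a_b=a\cdot e_b$, set
\begin{equation}\label{eq:rule}
x=a+\frac{s-a_b}{\pi_b}\,e_b,\qquad X_{b,s}=\frac{I+x\cdot\sigma}{2}.
\end{equation}
The missing coordinates are filled in with the guess, and $\E x=m$ whatever the guess is. This is augmented inverse probability weighting \cite{RRZ}. State-dependent processing of quantum measurements and biased choices of bases are also well known \cite{DP,Zhu,HBRM}, and the probabilities in the general case are those of Gill and Massar \cite{GM} for one qubit.

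For $n$ qubits we apply \eqref{eq:rule} to the qubits in order, let each guess be any function of the earlier pairs $(b,s)$, and output the tensor product $X$ of the $n$ matrices. A finite random mixture of such rules is called a \emph{scheme}. Every scheme satisfies $\E X=\rho$. In the Pauli case, all schemes perform the measurements of the standard protocol. If all guesses vanish, $X$ is the classical shadow \cite{HKP}, and $\|\E X^2\|=3^n$ for pure product states. Good guesses reduce this to $\kappa^n$ for every state, which is the source of the exponential gain.

For a well-tuned scheme, only a few eigenvalues of $\E X^2$ are close to $\kappa^n$. Let $\Pi$ be a projector that captures them, and let $\Pi^\perp=I-\Pi$. We split
\[
\rho=\Pi^\perp\rho\Pi^\perp+\rho\Pi+(\rho\Pi)^*\Pi^\perp .
\]
The \emph{light part} $\Pi^\perp\rho\Pi^\perp$ has small variance, and we estimate it by the average $\widehat\rho_1$ of $M$ samples of $\Pi^\perp X\Pi^\perp$. The \emph{heavy part} $\rho\Pi$ decides the rate, and we estimate it through its bilinear form. Let $\psi(z)=\max\{-1,\min\{1,z\}\}$ and let $U$ be the range of $\Pi$. For $y\in\CC^d$ and $w\in U$, let $Q_{y,w}$ be the Gaussian law on the real vector space $\CC^d\times U$ with mean $(y,w)$ and covariance $\beta^{-1}I$. Given samples $X_1,\dots,X_M$ from a second scheme, put
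\begin{gather*}
\mathcal E(y,w)=\frac1{M\lambda}\sum_{i=1}^M\E_{(\theta,\nu)\sim Q_{y,w}}\,\psi\big(\lambda\re\langle\theta,X_i\nu\rangle\big),\\
\widehat\rho_2=\argmin_{T=T\Pi}\ \sup_{|y|=|w|=1,\ w\in U}\big|\re\langle y,Tw\rangle-\mathcal E(y,w)\big|,
\end{gather*}
with $\widehat\rho_2=0$ if $\Pi=0$. The estimator is
\begin{equation}\label{eq:estimator}
\widehat\rho=\widehat\rho_1+\widehat\rho_2+\widehat\rho_2^{\,*}\Pi^\perp .
\end{equation}
Replacing it by the nearest state at most doubles the error. The split and the min-max fit of truncated forms follow \cite{Abdalla}. Placing the Gaussian average inside the estimator, and the resulting variance computation, are due to Catoni and Giulini \cite{CG}. The work specific to tomography is to prove that good schemes exist for all entangled states, to find them with few copies, and to match the rate from below.

\paragraph{Organization.}
Section \ref{sec:oracle} analyzes \eqref{eq:estimator} when the projector and the two schemes are given, and constructs good schemes from knowledge of $\rho$. Section \ref{sec:main} learns these objects from the data, proves the lower bound and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:rank} treats states of low rank.

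\paragraph{Notation.}
We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The Euclidean norm is $|\cdot|$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ are the operator, Frobenius and Schatten $q$-norms, and $\preceq$ is the semidefinite order. Relative entropy is denoted by $\KL$. We set $R=5/2$ in the Pauli case and $R=\varphi^2$ in the general case.

\section{Oracle Estimator}\label{sec:oracle}

We first suppose that a projector and two schemes with suitable second moments are handed to us.

\begin{proposition}\label{prop:oracle}
Let $t>0$ and $D\ge5n$, and let $\Pi$ be an orthogonal projector of rank at most $D$. Suppose that, in the state $\rho$, the schemes $\Sch_1$ and $\Sch_2$ satisfy
\begin{equation}\label{eq:conditions}
\|\Pi^\perp(\E_{\Sch_1}X^2)\Pi^\perp\|\le\frac tn,\qquad
\|\E_{\Sch_2}X^2\|\le t,\qquad
\|\E_{\Sch_2}X\Pi X\|\le\frac tD .
\end{equation}
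Compute $\widehat\rho_1$ from $M$ samples of $\Sch_1$, and $\widehat\rho_2$ from $M$ samples of $\Sch_2$ with $\beta=D$ and $\lambda=D/\sqrt{tM}$. Then, with probability at least $1-2e^{-5n}$,
\[
\|\widehat\rho-\rho\|\lesssim\sqrt{\frac tM}+\frac{nR^n}{M}.
\]
\end{proposition}

We use the variational principle in the form given in \cite[Proposition 2.1]{CG} and \cite[Lemma 1]{Abdalla}.

\begin{lemma}\label{lem:pb}
Let $X_1,\dots,X_M$ be independent copies of $X$, let $f$ be bounded and measurable, and let $Q_0$ be a fixed law on the parameter space. With probability at least $1-\delta$, every law $Q$ satisfies
\[
\frac1M\sum_{i=1}^M\E_{\vartheta\sim Q}f(X_i,\vartheta)\le\E_{\vartheta\sim Q}\log\E_Xe^{f(X,\vartheta)}+\frac{\KL(Q,Q_0)+\log(1/\delta)}{M}.
\]
\end{lemma}

We also need four standard matrix inequalities. The first is due to Lieb and Thirring \cite{LT}, and the others can be found in \cite{Tropp}.

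\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item[(a)] If $A,B\succeq0$ and $q\ge1$, then $\tr(A^{1/2}BA^{1/2})^q\le\tr(A^qB^q)$.
\item[(b)] Let $Z_1,\dots,Z_M$ be i.i.d.\ Hermitian $d\times d$ matrices with $\|Z_i\|\le L$. With probability at least $1-\delta$,
\[
\Big\|\frac1M\sum_iZ_i-\E Z_1\Big\|\lesssim\sqrt{\frac{\|\E Z_1^2\|\log(2d/\delta)}{M}}+\frac{L\log(2d/\delta)}{M}.
\]
\item[(c)] If $H$ is a fixed and $Z$ a random Hermitian matrix, then $\E\tr e^{H+Z}\le\tr e^{H+\log\E e^Z}$.
\item[(d)] Let $A_j$ be $d_1\times d_2$ matrices such that $\|\sum_jA_jA_j^*\|$ and $\|\sum_jA_j^*A_j\|$ are at most $v$. For independent uniform signs $\theta_j$, we have $\PP(\|\sum_j\theta_jA_j\|\ge u)\le(d_1+d_2)e^{-u^2/(2v)}$.
\end{enumerate}
\end{lemma}

The next lemma explains the value of $\kappa$. We prove it after the proposition. Put $h(\mu)=5-\mu^2$ in the Pauli case and $h(\mu)=3+2\sqrt{1-\mu^2}$ in the general case, and define
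\[
\lambda_\pm(\mu)=\frac{h(\mu)\pm\mu}{2},\qquad
\kappa_q=\max_{0\le\mu\le\alpha_*}\big(\lambda_+(\mu)^q+\lambda_-(\mu)^q\big)^{1/q}.
\]
The function $\lambda_+$ attains its maximum $\kappa$ at $\alpha_*$, and $\lambda_-\le5/2\le0.96\,\kappa$. Therefore
\begin{equation}\label{eq:kq}
\kappa_q^n\le\kappa^n\exp\big(n\,0.96^q/q\big).
\end{equation}

\begin{lemma}\label{lem:schemes}
Every scheme satisfies $\|X\|\le R^n$ for all outcomes, and $\E X=\rho$ in every state $\rho$. Moreover, for every $\rho$ there is a scheme such that, in the state $\rho$,
\[
\|\E X^2\|_q\le\kappa_q^n\quad\text{for all }q\ge1,\qquad
\E|\tr(OX)|^2\le(19/8)^n\|O\|_F^2\quad\text{for all }O\in\CC^{d\times d}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
\textbf{Light Part:} The matrix $Z=\Pi^\perp X\Pi^\perp$ has mean $\Pi^\perp\rho\Pi^\perp$ and norm at most $R^n$, and $Z^2\preceq\Pi^\perp X^2\Pi^\perp$. Apply Lemma \ref{lem:matrix}(b) with $\delta=e^{-5n}$. The logarithm is of order $n$ and is cancelled by the first condition in \eqref{eq:conditions}, so
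\[
\|\widehat\rho_1-\Pi^\perp\rho\Pi^\perp\|\lesssim\sqrt{t/M}+nR^n/M .
\]

\textbf{Heavy Part:} Let $y\in\CC^d$ and $w\in U$ be unit vectors. Under $Q_{y,w}$ the vectors $\theta$ and $\nu$ are independent, with $\E\theta\theta^*=yy^*+2\beta^{-1}I$ and $\E\nu\nu^*=ww^*+2\beta^{-1}\Pi$. Hence
\[
\E_{Q_{y,w}}|\langle\theta,X\nu\rangle|^2=|\langle y,Xw\rangle|^2+\frac2\beta\big(|Xw|^2+|\Pi Xy|^2\big)+\frac4{\beta^2}\|X\Pi\|_F^2 .
\]
By \eqref{eq:conditions}, $\E|\langle y,Xw\rangle|^2\le\E|\Pi Xy|^2\le t/D$, $\E|Xw|^2\le t$ and $\E\|X\Pi\|_F^2\le Dt$. Since $\beta=D$, the last display has expectation at most $9t/D$.

Apply Lemma \ref{lem:pb} to $f=\psi(\lambda\re\langle\theta,X\nu\rangle)$ with prior $Q_{0,0}$ and $\delta=e^{-5n}$. We have $\KL(Q_{y,w},Q_{0,0})=\beta$ and $e^{\psi(z)}\le1+z+z^2$. Using $\log(1+z)\le z$ and $\E X=\rho$, we obtain for all unit $y,w$ simultaneously
\[
\mathcal E(y,w)-\re\langle y,\rho w\rangle\le\frac{9\lambda t}{D}+\frac{D+5n}{\lambda M}\le11\sqrt{\frac tM}.
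\]
The left side is odd in $y$, so the bound holds for its absolute value. The matrix $\rho\Pi$ is a candidate in the definition of $\widehat\rho_2$, and thus $\|\widehat\rho_2-\rho\Pi\|\le22\sqrt{t/M}$. The claim follows from \eqref{eq:estimator}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schemes}]
\textbf{One Qubit:} We have $\|X_{b,s}\|=(1+|x|)/2$. In the Pauli case,
\[
|x|^2=9-12sa_b+3a_b^2+|a|^2\le16 .
\]
In the general case, $|x|^2=5+4\gamma\le9$ for $b=1,2$, and $|x|\le1+2(1+|a|)/\gamma\le1+2\varphi$ for $b=3$. Thus $\|X_{b,s}\|\le R$. From \eqref{eq:rule}, we get $\E x=m$ and
\[
\E xx^T=am^T+ma^T-aa^T+\sum_b\frac{1-2a_bm_b+a_b^2}{\pi_b}e_be_b^T,\qquad
\E X_{b,s}^2=\frac{(1+\E|x|^2)I+2m\cdot\sigma}{4}.
\]
Write $m=\mu e$ with $|e|=1$ and $\mu\ge0$. The \emph{oracle guess} is $a=\alpha e$ with $\alpha=\min\{\mu,\alpha_*\}$. Put $z=2\alpha\mu-\alpha^2$, so that $\alpha^2\le z\le3/4$.

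In the Pauli case, $\E xx^T\preceq zee^T+3I$ and $\E|x|^2=9-2z$. In the general case, $\E xx^T$ is diagonal in the frame, with entries $2+\gamma$, $2+\gamma$ and $1+2(1-z)/\gamma\le1+2\gamma$. In both cases,
\begin{equation}\label{eq:weak}
\E xx^T\preceq\tfrac{15}{4}I .
\end{equation}
If $\mu\le\alpha_*$, these formulas show that $\E X_{b,s}^2$ has eigenvalues $\lambda_\pm(\mu)$. For $\mu\ge\alpha_*$, the quantity $\E|x|^2$ is affine in $\mu$. Its slope is $-4\alpha_*$ in the Pauli case and $-4\alpha_*/\gamma$ in the general case, and both equal $-2$. So the larger eigenvalue stays equal to $\lambda_+(\alpha_*)$ while the smaller one decreases. For every $m$, therefore,
\begin{equation}\label{eq:one}
\|\E X_{b,s}^2\|_q\le\kappa_q .
\end{equation}

\textbf{Several Qubits:} The bound $\|X\|\le R^n$ is now clear. For the other claims we use induction on $n$, and it suffices to treat schemes without mixing. Let $\omega=(b,s)$ be the outcome on the first qubit and $P_\omega=\pi_b(I+se_b\cdot\sigma)/2$. Its probability $p_\omega$ and the conditional state $\rho_\omega$ of the other qubits are given by the partial trace $p_\omega\rho_\omega=\tr_1[(P_\omega\otimes I)\rho]$. Unbiasedness for one qubit extends by linearity to $\sum_\omega\tr(P_\omega A)X_\omega=A$ for all $2\times2$ matrices $A$. Hence $\E X=\sum_\omega X_\omega\otimes p_\omega\rho_\omega=\rho$.

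Now use on each qubit the oracle guess for its conditional state. Then
\[
\E X^2=\sum_\omega A_\omega\otimes B_\omega,\qquad A_\omega=p_\omega X_\omega^2,
\]
where $B_\omega\succeq0$ and $\|B_\omega\|_q\le\kappa_q^{n-1}$ by induction. We bound this sum by an argument of King \cite{King}. Let $T$ be the block row matrix $(A_\omega^{1/2})_\omega$, and let $\mathbf B$ be block diagonal with blocks $I_2\otimes B_\omega$. Then $\E X^2=(T\otimes I)\mathbf B(T\otimes I)^*$, and Lemma \ref{lem:matrix}(a) gives
\[
\tr(\E X^2)^q\le\tr\big[((T^*T)^q\otimes I)\mathbf B^q\big]
=\sum_\omega\tr\big[((T^*T)^q)_{\omega\omega}\big]\tr B_\omega^q
\le\kappa_q^{q(n-1)}\tr(TT^*)^q .
\]
Since $TT^*=\sum_\omega A_\omega$, the bound \eqref{eq:one} closes the induction.

Finally, write $O=I\otimes O_0+\sum_{k=1}^3\sigma_k\otimes O_k$, so that $\|O\|_F^2=2\sum_{k=0}^3\|O_k\|_F^2$. If $X=X_\omega\otimes X'$, then $\tr(OX)=\tr[(O_0+\sum_kx_kO_k)X']$, where $x_k$ are the canonical coordinates of $x$. By Minkowski's inequality, \eqref{eq:weak} and Cauchy--Schwarz,
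\[
\E\Big\|O_0+\sum_{k=1}^3x_kO_k\Big\|_F^2
\le\bigg(\|O_0\|_F+\Big(\frac{15}4\sum_{k=1}^3\|O_k\|_F^2\Big)^{1/2}\bigg)^2
\le\frac{19}{8}\|O\|_F^2 .
\]
Applying the induction hypothesis conditionally on $\omega$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The good scheme of Lemma \ref{lem:schemes} involves about $6^n$ conditional Bloch vectors, far more than the number of copies we may have. We will not estimate them. We only need to be good against one weighting of the directions at a time, and the data tell us which weighting to use next. In this section we fix
\[
q=\lceil\sqrt n\,\rceil,\qquad D=5n^q,\qquad M=\lfloor N/4\rfloor .
\]
Then $\kappa_q^n\lesssim\kappa^n$ by \eqref{eq:kq}, and both $D$ and $d^{1/q}$ are $e^{o(n)}$.

\begin{remark}\label{rem:large}
In the proof of the upper bound we may assume that
\begin{equation}\label{eq:large}
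M\ge n^2D\,(2d)^{1/q}\,(R^2/\kappa)^n .
\end{equation}
Indeed, $R^2/\kappa$ equals $50/21$ or $\varphi^2$, and both are smaller than $21/8$. So only finitely many pairs $(n,N)$ with $N\ge(21/8)^n$ violate \eqref{eq:large}. For those pairs the estimator $I/d$ works once $C$ is large enough.
\end{remark}

\subsection{Tuning a Scheme}

The following lemma holds for any integer $q\ge1$. Its proof is a potential argument of the kind used in matrix regret minimization, see for example \cite{ALO}.

\begin{lemma}\label{lem:tuning}
Let $Y=Y(X)$ be a $k\times k$ matrix with $k\le2d$, and suppose that $0\preceq Y\preceq LI$ for all outcomes of all schemes. Let $K>0$, and suppose that every state admits a scheme with $\|\E Y\|_q\le K$. From $M$ copies of an unknown state $\rho$ one can construct a scheme $\Sch$ and a matrix $G\succeq0$ such that, with probability at least $1-2e^{-5n}$,
\[
\E_{\Sch}Y\preceq G,\qquad \|G\|_q\lesssim K+\frac{Lk^{1/q}(q+n)}{M}.
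\]
Here $\E_\Sch$ refers to a fresh copy of $\rho$.
\end{lemma}

\begin{proof}
Start from $A_0=qLI$. At step $i$, put $W_i=A_{i-1}^{q-1}/\|A_{i-1}\|_q^{q-1}$. By H\"older's inequality, $\tr(W_iB)\le\|B\|_q$ for all Hermitian $B$. The quantity $\tr(W_i\,\E Y)$ is affine in the state and affine under mixing of schemes, and the set of states is convex and compact. By the hypothesis and the minimax theorem, there is a single scheme $\Sch^{(i)}$ with $\tr(W_i\,\E Y)\le2K$ in \emph{every} state. Apply it to the $i$th copy, call the result $Y_i$, and set $A_i=A_{i-1}+Y_i$.

The matrix $Z=A_{i-1}^{-1/2}Y_iA_{i-1}^{-1/2}$ satisfies $0\preceq Z\preceq I/q$, so $(I+Z)^q\preceq I+2qZ$. By Lemma \ref{lem:matrix}(a),
\[
\tr A_i^q\le\tr\big(A_{i-1}^q(I+Z)^q\big)\le\tr A_{i-1}^q+2q\tr(A_{i-1}^{q-1}Y_i).
\]
By concavity of the $q$th root, $\|A_i\|_q\le\|A_{i-1}\|_q+2\xi_i$ with $\xi_i=\tr(W_iY_i)$. Let $L'=Lk^{1/q}$, and let $\E_{i-1}$ denote expectation given the first $i-1$ steps. Since $0\le\xi_i\le L'$ and $\E_{i-1}\xi_i\le2K$, we have $\E_{i-1}e^{\xi_i/L'}\le e^{4K/L'}$. Markov's inequality shows that, with probability at least $1-e^{-5n}$,
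\begin{equation}\label{eq:regret}
\|A_M\|_q\le qL'+2\sum_i\xi_i\le8KM+(q+10n)L' .
\end{equation}

Next let $B_i=\E_{i-1}Y_i$. We have $e^{-z}\le1-z/2$ on $[0,1]$, and the logarithm is operator monotone, so $\log\E_{i-1}e^{-Y_i/L}\preceq-B_i/(2L)$. Applying Lemma \ref{lem:matrix}(c) at each step gives
\[
\E\tr\exp\Big(\frac1L\sum_i\big(B_i/2-Y_i\big)\Big)\le k .
\]
Thus, with probability at least $1-e^{-5n}$,
\[
\frac1M\sum_iB_i\preceq G:=\frac{2A_M+2L(5n+\log k)I}{M}.
\]
Let $\Sch$ be the uniform mixture of $\Sch^{(1)},\dots,\Sch^{(M)}$. The left side is then $\E_\Sch Y$, and \eqref{eq:regret} bounds $\|G\|_q$.
\end{proof}

\subsection{Estimation of the Projector}\label{sec:projector}

Set $t=C_1\kappa^n$, where $C_1$ is a large absolute constant. Apply Lemma \ref{lem:tuning} to $Y=X^2$, with $L=R^{2n}$ and $K=\kappa_q^n$. Its hypotheses hold by Lemma \ref{lem:schemes}. In view of \eqref{eq:large}, we obtain $\Sch_1$ and $G$ such that, with probability at least $1-2e^{-5n}$,
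\[
\E_{\Sch_1}X^2\preceq G,\qquad\|G\|_q\le t .
\]
Let $\Pi$ be the spectral projector of $G$ onto the eigenvalues larger than $t/n$. On this event the rank of $\Pi$ is at most $n^q\le D$, and the first condition in \eqref{eq:conditions} holds.

\subsection{Estimation of the Second Scheme}\label{sec:second}

Fix $\Pi$ of rank at most $D$, and consider the block diagonal matrix
\[
Y=X^2\oplus D\,X\Pi X,\qquad 0\preceq Y\preceq DR^{2n}I .
\]
Let $(w_j)$ be an orthonormal basis of the range of $\Pi$. In any state, the scheme given by Lemma \ref{lem:schemes} satisfies, for every unit vector $y$,
\[
\E\langle y,X\Pi Xy\rangle=\sum_j\E|\langle w_j,Xy\rangle|^2\le D(19/8)^n .
\]
Since $19/8<\kappa$, it follows that
\[
\|\E Y\|_q\le K:=\kappa_q^n+D^2d^{1/q}(19/8)^n\lesssim\kappa^n .
\]
By Lemma \ref{lem:tuning} and \eqref{eq:large}, another $M$ copies give a scheme $\Sch_2$ with $\|\E_{\Sch_2}Y\|\le t$, with probability at least $1-2e^{-5n}$. This yields the last two conditions in \eqref{eq:conditions}.

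\subsection{The Lower Bound}\label{sec:lower}

We use a weighted form of Assouad's lemma. Given weights $w_j\ge0$ with sum one, let $\dist(\theta,\theta')=\sum_jw_j\mathbf 1\{\theta_j\ne\theta'_j\}$ for sign vectors $\theta,\theta'$. Let $\theta^{(j)}$ be $\theta$ with its $j$th sign flipped.

\begin{lemma}\label{lem:assouad}
Let $\theta$ be uniform, and let the data have law $\PP_\theta$ given $\theta$. If $\sum_jw_j\E\,\KL(\PP_\theta,\PP_{\theta^{(j)}})\le1/200$, then every estimator satisfies $\dist(\widehat\theta,\theta)\ge1/10$ with probability at least $2/5$.
\end{lemma}

\begin{proof}
The probability that $\widehat\theta_j\ne\theta_j$ is at least $(1-\E\,\mathrm{TV}(\PP_\theta,\PP_{\theta^{(j)}}))/2$. The inequalities of Pinsker and Jensen give $\E\dist(\widehat\theta,\theta)\ge19/40$. The claim follows because $\dist\le1$.
\end{proof}

The hard states are built from an identity for one qubit. Call a unit vector $s\in\CC^2$ \emph{allowed} if it belongs to a basis that the protocol may use, and write $\langle A\rangle_s=\langle s,As\rangle$.

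\begin{lemma}\label{lem:identity}
In each case there are an orthonormal basis $|0\rangle,|1\rangle$, an invertible diagonal state $\tau$, a real diagonal matrix $\Delta_0$ with first entry $\ell_0$, and a matrix $\Delta_1=\ell_1|1\rangle\langle0|$ such that $0<\ell_0\le\ell_1$, $\ell_0+\ell_1=\kappa$, and
\begin{equation}\label{eq:identity}
|\langle\Delta_0\rangle_s|^2+|\langle\Delta_1\rangle_s|^2=\kappa\langle\tau\rangle_s^2\quad\text{for all allowed }s.
\end{equation}
Moreover, $\sum_{i=0}^1\ell_i^{-1/2}\|\tau^{-1/2}\Delta_i\tau^{-1/2}\|\le9/2$.
\end{lemma}

\begin{proof}
In the general case take any basis, let $p_0=\varphi/\sqrt5$ and $p_1=1/(\varphi\sqrt5)$, and set
\[
\tau=\diag(p_0,p_1),\qquad\Delta_0=\varphi\diag(p_0,-p_1),\qquad\ell_1=2\varphi\sqrt{p_0p_1}.
\]
Then $\ell_0+\ell_1=\varphi(\varphi+2)/\sqrt5=\varphi^2$. With $u_i=p_i|s_i|^2$, the identity \eqref{eq:identity} reads $(u_0-u_1)^2+4u_0u_1=(u_0+u_1)^2$. The last sum in the lemma equals $5^{1/4}+\sqrt{5\ell_1}<4.2$.

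In the Pauli case take the eigenbasis of $(\sigma_1+\sigma_2+\sigma_3)/\sqrt3$, and set
\[
\tau=\diag(3/4,1/4),\qquad\Delta_0=\diag(5/4,-1/2),\qquad\ell_1=11/8 .
\]
Every allowed vector has $z:=|s_0|^2-|s_1|^2=\pm1/\sqrt3$ and $|s_0s_1|^2=1/6$. Hence $\langle\Delta_0\rangle_s=(3+7z)/8$, $|\langle\Delta_1\rangle_s|^2=121/384$ and $\langle\tau\rangle_s=(2+z)/4$. Both sides of \eqref{eq:identity} equal $91/128+21z/32$. The last sum equals $4/\sqrt5+\sqrt{22/3}<9/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $j\in\{0,1\}^n$ let $\Delta_j=\bigotimes_i\Delta_{j_i}$ and $\ell_j=\prod_i\ell_{j_i}$. Put
\[
\tau_n=\tau^{\otimes n},\qquad\Lambda=\sum_{j\ne0}\ell_j\ge\frac{\kappa^n}{2},\qquad w_j=\frac{\ell_j}{\Lambda},\qquad\eta=\frac1{12800N}.
\]
For signs $\theta=(\theta_j)_{j\ne0}$ define
\[
\rho_\theta=\tau_n+\sum_{j\ne0}\theta_j\sqrt{\eta/\ell_j}\,(\Delta_j+\Delta_j^*).
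\]
The perturbation is traceless. By Lemma \ref{lem:identity} and $N\ge21^n$,
\[
\|\tau_n^{-1/2}(\rho_\theta-\tau_n)\tau_n^{-1/2}\|\le2\sqrt\eta\,(9/2)^n\le1/2 .
\]
So $\rho_\theta$ is a state and $\rho_\theta\succeq\tau_n/2$. For $j\ne0$ we have $\Delta_j|0\cdots0\rangle=\ell_j|j\rangle$ and $\Delta_j^*|0\cdots0\rangle=0$. Testing on this vector gives
\begin{equation}\label{eq:separation}
\|\rho_\theta-\rho_{\theta'}\|^2\ge4\eta\Lambda\dist(\theta,\theta').
\end{equation}

Condition on the external randomness and on the outcomes of the earlier copies. The next copy is then measured in an orthonormal basis $\mathcal B$ of $\CC^d$, one vector for each sequence of outcomes. Its elements are tensor products of allowed vectors, even if the qubits are measured adaptively. Let $k_j$ be the relative entropy between the laws of the outcome under $\rho_\theta$ and $\rho_{\theta^{(j)}}$. Bounding it by the $\chi^2$-divergence gives
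\[
k_j\le\frac{32\eta}{\ell_j}\sum_{s\in\mathcal B}\frac{|\langle\Delta_j\rangle_s|^2}{\langle\tau_n\rangle_s}.
\]
Multiplying \eqref{eq:identity} over the qubits shows that $\sum_{j\in\{0,1\}^n}|\langle\Delta_j\rangle_s|^2=\kappa^n\langle\tau_n\rangle_s^2$ for all $s\in\mathcal B$. Therefore, whatever the history,
\[
\sum_{j\ne0}w_jk_j\le\frac{32\eta\kappa^n}{\Lambda}\sum_{s\in\mathcal B}\langle\tau_n\rangle_s\le64\eta .
\]
In the chain rule for $\KL(\PP_\theta,\PP_{\theta^{(j)}})$, the history is distributed according to $\PP_\theta$ for every $j$. Hence $\sum_jw_j\KL(\PP_\theta,\PP_{\theta^{(j)}})\le64N\eta=1/200$.

Let $\widehat\theta$ minimize $\|\widehat\rho-\rho_{\widehat\theta}\|$. By Lemma \ref{lem:assouad} and \eqref{eq:separation}, for some $\theta$ we have, with probability at least $2/5$,
\[
\|\widehat\rho-\rho_\theta\|^2\ge\tfrac14\|\rho_{\widehat\theta}-\rho_\theta\|^2\ge\eta\kappa^n/20 .\qedhere
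\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

The full procedure is as follows.
\begin{tcolorbox}
\begin{enumerate}
\item Form four groups of $M$ copies.
\item Use the first group to find $\Sch_1$ and $\Pi$ as in Section \ref{sec:projector}. If the rank of $\Pi$ exceeds $D$, return $I/d$.
\item Use the second group to find $\Sch_2$ as in Section \ref{sec:second}.
\item Apply $\Sch_1$ to the third group and $\Sch_2$ to the fourth, and return \eqref{eq:estimator}.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
With probability at least $1-4e^{-5n}$, the first two groups produce a projector of rank at most $D$ and schemes satisfying \eqref{eq:conditions} with $t=C_1\kappa^n$. Conditionally on these groups, Proposition \ref{prop:oracle} applies to the other two. By \eqref{eq:large}, $nR^n/M\le\sqrt{\kappa^n/M}$. Hence $\|\widehat\rho-\rho\|\lesssim\sqrt{\kappa^n/N}$ outside an event of probability at most $6e^{-5n}\le e^{-3n}$. In the Pauli case the guesses never affect the choice of bases, so the whole procedure can be run on the outcomes of the standard protocol.
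\end{proof}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

Throughout this section we are in the Pauli case.

\begin{proof}
\textbf{Upper Bound:} Take the estimator of Theorem \ref{thm:main}, and let $\widetilde\rho$ be the nearest state of rank at most $r$ in operator norm. Then $\|\widetilde\rho-\rho\|_1\le4r\|\widehat\rho-\rho\|$, which gives the first term of the minimum.

For the second term we check that $\kappa_{11}=\frac52\,2^{1/11}$. Put $z=\mu^2/(5-\mu^2)$, which lies in $[0,1/19]$. After division by $(5-\mu^2)^{11}$, the inequality $\frac12\sum_\pm(5-\mu^2\pm\mu)^{11}\le5^{11}$ becomes
\[
\sum_{i=0}^5\binom{11}{2i}\Big(\frac{z(1+z)}5\Big)^i\le(1+z)^{11}.
\]
On this interval the left side is at most $1+11z+26z^2$, and the right side is at least $1+11z+55z^2$. Equality holds at $z=0$.

Let $M\ge n(5/2)^n$. Apply Lemma \ref{lem:tuning} with $q=11$, $Y=X^2$, $L=(5/2)^{2n}$ and $K=(5/2)^nd^{1/11}$. We get a scheme with $\E X^2\preceq G$ and $\|G\|_{11}\lesssim K$. Let $\Pi$ project onto $r$ leading eigenvectors of $G$, and put $t_r=(5/2)^n(d/r)^{1/11}$. Then
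\[
\tr(\Pi G)\lesssim rt_r,\qquad\|\Pi^\perp G\Pi^\perp\|\lesssim t_r .
\]
Let $\bar X$ be the average of $M$ fresh samples and $S=\bar X-\rho$. Denote by $\|\cdot\|_{(2r)}$ the sum of the $\min\{2r,d\}$ largest singular values. We bound $\Pi^\perp S\Pi^\perp$ by Lemma \ref{lem:matrix}(b), and $S\Pi$ by Markov's inequality and $\E\|S\Pi\|_F^2\le\tr(\Pi G)/M$. With overall probability at least $2/3$,
\[
\|S\|_{(2r)}\le2r\|\Pi^\perp S\Pi^\perp\|+2\sqrt r\,\|S\Pi\|_F\lesssim r\sqrt{nt_r/M}.
\]
The state $\widetilde\rho$ of rank at most $r$ nearest to $\bar X$ in this norm satisfies $\|\widetilde\rho-\rho\|_1=\|\widetilde\rho-\rho\|_{(2r)}\le2\|S\|_{(2r)}$. So $M$ of order $nr^2t_r/\eps^2$ is enough.

\textbf{Lower Bound:} On each qubit, permute the three Pauli axes by an independent uniform cyclic shift, the same for all copies. This is a unitary conjugation, so it preserves ranks and errors. We may thus assume that the basis used on each copy is uniformly distributed. From now on $|0\rangle,|1\rangle$ is the eigenbasis of $\sigma_3$.

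Choose $k$ with $2^k\le r-1<2^{k+1}$. Let $j=(y,P)$ range over the nonzero $y\in\{0,1\}^{n-k}$ and the Pauli strings $P$ on $k$ qubits. Write $|y|$ and $|P|$ for their weights, and put
\[
\ell_j=(3/2)^{|y|}3^{|P|},\qquad
\Lambda=\sum_j\ell_j=\big((5/2)^{n-k}-1\big)10^k\gtrsim r^2(5/2)^n,\qquad w_j=\ell_j/\Lambda .
\]
Fix a unit vector $\zeta$ that is not orthogonal to any product of Pauli eigenvectors. With $\eta=1/(1800N)$, define the $d\times2^k$ matrices $\Theta_\theta,V_\theta$ and the state $\rho_\theta$ by
\[
\Theta_\theta=\sum_j\theta_j\sqrt{\eta\ell_j}\,|y\rangle\otimes P,\qquad
V_\theta=|0\rangle\otimes I+\Theta_\theta,\qquad
\rho_\theta=\frac{V_\theta V_\theta^*}{2^{k+1}(1+\eta\Lambda)}+\frac{\zeta\zeta^*}2 ,
\]
where $|0\rangle$ abbreviates $|0\cdots0\rangle$ on $n-k$ qubits. The rank of $\rho_\theta$ is at most $2^k+1\le r$.

Let $N\to\infty$ with $n$ fixed. Then $\rho_\theta$ tends to a state $\rho_*\succeq2^{-k-1}|0\rangle\langle0|\otimes I$, under which every outcome has positive probability. With $E_j=|y\rangle\langle0|\otimes P$,
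\[
\rho_\theta-\rho_{\theta^{(j)}}=\pm2^{-k}\sqrt{\eta\ell_j}\,(E_j+E_j^*)+O(\eta).
\]
Write each of the $6^n$ products of Pauli eigenvectors as $s=s'\otimes s''$, with $s''$ on the last $k$ qubits. If $s'\perp|0\rangle$, then $\langle E_j\rangle_s=0$. Hence
\[
3^{-n}\sum_s\frac{|\langle E_j\rangle_s|^2}{\langle\rho_*\rangle_s}
\le2^{k+1}\sum_{s'\not\perp|0\rangle}\frac{|\langle s'|y\rangle|^2}{3^{n-k}}\sum_{s''}\frac{\langle P\rangle_{s''}^2}{3^k}
=2^{k+1}\Big(\frac23\Big)^{|y|}\frac{2^k}{3^{|P|}}=\frac{2\cdot4^k}{\ell_j}.
\]
The $\chi^2$-divergence for one copy, averaged over its basis, is therefore at most $8\eta+o(\eta)$. For $N$ large in terms of $n$, we get $\KL(\PP_\theta,\PP_{\theta^{(j)}})\le9N\eta=1/200$ and $\eta\Lambda\le1$.

By Lemma \ref{lem:matrix}(d), at least $99\%$ of the sign vectors satisfy $\|\Theta_\theta\|\le C\sqrt{n\eta\Lambda}$. Call them good. The difference $\rho_\theta-\rho_{\theta'}$ contains $(\Theta_\theta-\Theta_{\theta'})/(2^{k+1}(1+\eta\Lambda))$ as a submatrix, and $\|\Theta_\theta-\Theta_{\theta'}\|_F^2=2^{k+2}\eta\Lambda\dist(\theta,\theta')$. For good $\theta\ne\theta'$, it follows that
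\[
\|\rho_\theta-\rho_{\theta'}\|_1\ge2^{-k-2}\,\frac{\|\Theta_\theta-\Theta_{\theta'}\|_F^2}{\|\Theta_\theta-\Theta_{\theta'}\|}\gtrsim\sqrt{\frac{\eta\Lambda}{n}}\,\dist(\theta,\theta').
\]
Apply Lemma \ref{lem:assouad} to the good $\widehat\theta$ for which $\rho_{\widehat\theta}$ is nearest to $\widehat\rho$ in trace norm. With probability at least $2/5-1/100>1/3$,
\[
\|\widehat\rho-\rho_\theta\|_1\gtrsim r\sqrt{\frac{(5/2)^n}{nN}} .
\]
Extra copies can always be ignored, so this proves the bound on $N_r(\eps)$ for all $\eps$ small enough in terms of $n$.
\end{proof}

\end{document}
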